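# Weighted Register Automata without the Finite Length Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equivalence of weighted register automata is known to be decidable when the atoms have the finite length property, or at least the ascending chain property. These properties are hard to establish, and they can fail even for structures that are homogeneous over a finite relational vocabulary. We prove a pumping theorem that needs neither. It makes equivalence decidable, over any computable field, for every effective finitely homogeneous structure that (a) has a binary vocabulary, (b) is NIP, or (c) has the fractional Helly property. We then exhibit a finitely bounded homogeneous structure to which the theorem applies although the ascending chain property fails over every field. Over this structure, equivalence of weighted register automata is decidable on words and undecidable on trees.

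## 1 Introduction

A register automaton reads words whose letters are built from the elements, called *atoms*, of an infinite structure $\mathbb A$. It can store a bounded number of atoms and compare them using the relations of $\mathbb A$. In a *weighted* register automaton the transitions carry weights from a field, and the value of a word is the total weight of its runs. The basic algorithmic question is *equivalence*: do two automata give the same value to every word?

Without atoms, Schützenberger [12] answered this by a dimension argument. The vectors reached by words of length at most $0,1,2,\dots$ span a growing chain of subspaces, and the chain must stop.

**Chains of subspaces.** With atoms, these subspaces have infinite dimension, but they are closed under automorphisms of $\mathbb A$. The argument survives if $\mathbb A$ has the *ascending chain property*, meaning that no space $\operatorname{Lin}\mathbb A^d$ contains an infinite ascending chain of such subspaces. The study of this property goes back to Camina and Evans [3]. The stronger *finite length property* asks for a bound on the length of chains.

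Bojańczyk, Fijalkow, Klin and Moerman [2] proved finite length for the equality and the ordered atoms, and used it to decide equivalence. Yang, Bojańczyk and Klin [13] proved it for generically ordered free amalgamation classes over binary vocabularies and, in characteristic zero, for structures with oligomorphic approximation. Evans [5] studies the same questions for Ramsey structures.

This route has two limitations. First, it is difficult: both properties are left open in [13] for the universal partial order. Second, it is sometimes closed. Building on work of Bodirsky, Hubička and Konečný [1], Carnevale, Feller, Karl and Pinsker [4] recently refuted Thomas's conjecture on reducts. Their key lemma yields an infinite ascending chain over a structure that is homogeneous in a finite relational vocabulary.

**Our contributions.** We show that the chains produced by automata stop for a reason that has nothing to do with chain conditions.

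- In Theorem 4.3 we prove a pumping theorem for weighted register automata. It assumes only a combinatorial condition on the atoms, which we call *shared pumping*. By Theorem 4.2 the condition holds for all finitely homogeneous structures that are binary, are NIP, or have the fractional Helly property. Equivalence is decidable over all effective structures of these kinds (Corollary 4.4).
- In Theorem 6.1 we consider a variant $\mathbb T$ of the structure from [4]. It has shared pumping, but fails the ascending chain property over every field. Over $\mathbb T$, equivalence becomes undecidable if words are replaced by trees, or if registers are replaced by the abstract state spaces of [13]. The chain argument treats all three models alike, so it cannot account for our decidability result.

We do not settle equivalence for all finitely homogeneous structures; see Section 7.

Sections 2 and 3 contain the background. The pumping theorem is stated in Section 4 and proved in Section 5. Section 6 is about $\mathbb T$.

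## 2 Structures

The structure $\mathbb A$ is always countably infinite and *oligomorphic*: its automorphism group has finitely many orbits on each $\mathbb A^d$. We write $a\equiv b$ if two tuples are in the same orbit. A set or function is *equivariant* if automorphisms preserve it. A set of atoms *supports* an object if every automorphism that fixes those atoms pointwise also fixes the object. A set is *orbit-finite* if it has finitely many orbits and its elements have finite supports.

A structure is *finitely homogeneous* if its vocabulary is finite and relational, and every isomorphism between finite substructures extends to an automorphism. Such a structure is:

- *binary* if all its relations have arity at most two;
- *effective* if one can decide which finite structures embed in it;
- *finitely bounded* if those finite structures are described by finitely many universal axioms, which implies effectiveness.

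A *family* $(z_i)_{i\in I}$ always has a finite index set and may contain repetitions. Given an equivariant relation $R\subseteq\mathbb A^m\times\mathbb A^e$ and a family in $\mathbb A^e$, call $K\subseteq I$ *solvable* if some $c$ satisfies $R(c,z_i)$ for all $i\in K$.

**Definition 2.1 (Fractional Helly property).** The structure $\mathbb A$ has the *fractional Helly property* if for every equivariant $R$ there is a number $k$ as follows. For every $\alpha>0$ there is $\beta>0$ such that, for every family with $|I|\ge k$, if at least $\alpha\binom{|I|}{k}$ of the $k$-element subsets of $I$ are solvable, then some subset of size at least $\beta|I|$ is solvable.

By double counting, if $k$ works then so does every larger number.

A structure is *NIP* if, for every equivariant $R$, the sets $\{c\mid R(c,z)\}$ form a set system of finite VC-dimension. Matoušek [9] proved that every set system of finite VC-dimension satisfies the condition in Definition 2.1 for some $k$. (Repeated sets do no harm, since each copy can be given a private point.) In our terms:

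**Fact 2.2 ([9]).** Every NIP structure has the fractional Helly property.

**Example 2.3.** The universal partial order and all homogeneous directed graphs are binary. The homogeneous C-relation on the leaves of a binary tree is NIP. So is the structure without a precompact Ramsey expansion from [1].

## 3 Weighted register automata

Fix a field $\mathsf F$, and write $\operatorname{Lin}X$ for the space of finite formal linear combinations of elements of $X$. The alphabet is $\Sigma=\mathbb A^h$ for some $h\ge1$. This loses no generality, as every orbit-finite alphabet is an equivariant image of an equivariant subset of some $\mathbb A^h$. In particular, letters may carry labels from a finite set.

**Definition 3.1.** A *weighted register automaton* is given by:

- a set $X$ of states, which is an equivariant subset of a finite disjoint union of powers of $\mathbb A$;
- an equivariant map $X\times\Sigma\to\operatorname{Lin}X$, written $(x,a)\mapsto x\cdot a$, such that every atom in $x\cdot a$ occurs in $x$ or in $a$;
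- an equivariant initial vector $q_0\in\operatorname{Lin}X$;
- an equivariant linear output map $\operatorname{Lin}X\to\mathsf F$.

By linearity, words act on $\operatorname{Lin}X$ from the right. The *value* of a word $w$ is the output of $q_0\cdot w$.

The condition on atoms says that the automaton does not guess. As an input to an algorithm, an automaton is given by the values of its maps on orbit representatives. Automata can be subtracted, so equivalence reduces to *zeroness*: is the value of every word zero?

## 4 Equivalence from shared pumping

Let us recall how a single run is shortened, as in the classical theory of register automata [6]. Suppose the run keeps a tuple $y$ in its registers for a long time, while the other registers hold $b_1,\dots,b_n$ in turn. If $n$ is large, then $(y,b_s)\equiv(y,b_t)$ for some $s<t$. Let $c$ list the atoms of the word that leads to $b_s$. An automorphism that fixes $y$ and takes $b_s$ to $b_t$ turns $c$ into some $c'$, which describes a shortcut to $b_t$.

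A weighted automaton has many runs on the same word. They hold different tuples $y$, and the shortcut depends on $y$. Our condition asks for one shortcut that serves a fixed proportion of them.

**Definition 4.1 (Shared pumping).** The structure $\mathbb A$ has *shared pumping* if for every $e$ there is $n$ such that for every $m$ there is $\varepsilon>0$ as follows. For all $b_1,\dots,b_n\in\mathbb A^e$, all $c\in\mathbb A^m$ and every family $(y_i)_{i\in I}$ in $\mathbb A^e$, there are $s<t$ and $c'\in\mathbb A^m$ such that
$$(y_i,b_s,c)\equiv(y_i,b_t,c')\qquad\text{for at least }\varepsilon|I|\text{ indices }i.$$

It is essential that $n$ does not depend on $m$.

**Theorem 4.2.** A finitely homogeneous structure has shared pumping if it

1. is binary; or
2. is NIP; or
3. has the fractional Helly property.

*Proof.* (1) Let $n$ exceed the number of orbits in $\mathbb A^{2e}$. Keeping a fixed proportion of the indices, we may assume that the orbit of $(y_i,b_1,\dots,b_n)$ does not depend on $i$. Then there are $s<t$ with $(y_i,b_s)\equiv(y_i,b_t)$ for all $i$. The map that fixes every $y_i$ and sends $b_s$ to $b_t$ is a partial isomorphism, because this only needs checking on pairs of entries. Extend it to an automorphism, and let $c'$ be the image of $c$.

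(2) This follows from (3) and Fact 2.2.

(3) Let $\rho\ge2$ bound the arities in the vocabulary, and let $n$ exceed the number of orbits in $\mathbb A^{(\rho+1)e}$. Given $m$, choose $k\ge\rho$ that works in Definition 2.1 for all of the finitely many equivariant relations in $\mathbb A^m\times\mathbb A^{2e}$. Keeping a fixed proportion of the indices, assume that the orbit of $(y_i,b_1,\dots,b_n,c)$ does not depend on $i$.

Colour each $\rho$-element set $\{i_1,\dots,i_\rho\}\subseteq I$ by a pair $s<t$ such that
$$(y_{i_1},\dots,y_{i_\rho},b_s)\equiv(y_{i_1},\dots,y_{i_\rho},b_t).$$
By Ramsey's theorem there is $r$, depending only on $\rho,k,n$, such that every $r$-element subset of $I$ contains a monochromatic $k$-element subset. We may assume $|I|\ge r$ by repeating every member of the family $r$ times. Then, for one colour $s<t$, a proportion at least $\alpha=1/\big(n^2\binom rk\big)$ of all $k$-element subsets are monochromatic in that colour.

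Let $R(c',(y,b))$ say that $(y,b,c')$ lies in the common orbit of the tuples $(y_i,b_s,c)$, and put $z_i=(y_i,b_t)$. Suppose $K$ is monochromatic in the chosen colour. The map that fixes $y_i$ for $i\in K$ and sends $b_s$ to $b_t$ is a partial isomorphism, because this only needs checking on $\rho$ entries at a time. It extends to an automorphism, and the image of $c$ shows that $K$ is solvable. The fractional Helly property now gives one $c'$ that works for a fixed proportion of all indices. ∎

Here is our main result.

**Theorem 4.3 (Pumping theorem).** Let $\mathbb A$ have shared pumping, and let $\mathsf F$ be any field. For every weighted register automaton there is a number $\ell$ such that every vector $q_0\cdot w$ is a linear combination of vectors $q_0\cdot u$ with $|u|<\ell$.

Thus the reachable vectors span a space with an orbit-finite spanning set, even when other equivariant subspaces of $\operatorname{Lin}X$ have none. Before proving the theorem, we state its algorithmic consequence.

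**Corollary 4.4.** Let $\mathbb A$ be an effective finitely homogeneous structure that is binary, is NIP, or has the fractional Helly property. Then equivalence of weighted register automata over $\mathbb A$ is decidable, over any computable field.

*Proof.* We decide zeroness. Search for a number $\ell$ and a finite substructure $S$ of $\mathbb A$ with the following property: every orbit of $\Sigma^\ell$ contains a word $w$ over $S$ such that $q_0\cdot w$ is a linear combination of vectors $q_0\cdot u$ for shorter words $u$ over $S$. This can be checked by linear algebra in finite dimension, and the search succeeds by Theorems 4.2 and 4.3.

By equivariance and induction on length, every reachable vector is then spanned by those reached in fewer than $\ell$ steps. It remains to evaluate the automaton on one word from each of the finitely many orbits of such words. ∎

## 5 How the registers forget: proof of Theorem 4.3

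Throughout this section $\mathbb A$ has shared pumping, and logarithms are in base $2$.

The idea is to subtract shortcuts from the input word. Each subtraction cancels a fixed proportion of the runs that hold on to old atoms. The shortcuts bring in new atoms, but the number of states grows only polynomially with the number of atoms. So the cancellation wins, and $N$ old atoms can be traded for $O(\log^2N)$ new ones. Repeating the trade leaves boundedly many atoms, and then a dimension argument applies.

### 5.1 Systems and monic polynomials

We use induction on the number of registers. For this we let a state carry additional atoms that never change.

**Definition 5.1.** A *system of rank $d$* consists of an orbit-finite set $X$, an equivariant map $X\times\Sigma\to\operatorname{Lin}X$, and equivariant maps that assign to each $x\in X$ finite sets of atoms $\operatorname{par}(x)$ and $\operatorname{reg}(x)$, such that:

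1. $\operatorname{par}(x)\cup\operatorname{reg}(x)$ supports $x$, and $|\operatorname{reg}(x)|\le d$;
2. if $x'$ occurs in $x\cdot a$, then $\operatorname{par}(x')=\operatorname{par}(x)$ and $\operatorname{reg}(x')\subseteq\operatorname{reg}(x)\cup\operatorname{at}(a)$.

Here $\operatorname{at}(-)$ is the set of atoms that occur in its argument. Every weighted register automaton gives a system with $\operatorname{par}(x)=\emptyset$.

Elements of $\operatorname{Lin}\Sigma^*$ are called *polynomials*. They are multiplied by concatenation, and they act on $\operatorname{Lin}X$. A polynomial $E$ *kills* $x$ if $x\cdot E=0$. Given an infinite word $w$, we call $E$ *monic along $w$* if
$$E=u+(\text{a linear combination of words shorter than }u)$$
for some prefix $u$ of $w$. Its *degree* is $|u|$, and its *size* is $|u|+|\operatorname{at}(E)|$.

If $E$ is monic along $w$ and $E'$ is monic along the rest of $w$, then $EE'$ is monic along $w$, and its size is at most the sum of the two sizes. Whenever we choose several monic polynomials in succession, each is taken along what remains of $w$.

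**Proposition 5.2.** For every system there is a constant $C$ as follows. For every $j\ge1$, every infinite word $w$ and every family $(x_i)_{i\in I}$ of states, some polynomial of size at most $Cj^2$ is monic along $w$ and kills $x_i$ for all but at most $2^{-j}|I|$ indices $i$.

*Proof of Theorem 4.3 from the proposition.* Take the family of states that occur in $q_0$. Choose $j$ with $2^j>|I|$, and an integer $\ell\ge Cj^2$. Let $w$ be a word of length at least $\ell$, and extend it arbitrarily to an infinite word. The proposition gives a monic $E$ with $q_0\cdot E=0$, whose leading word $u$ is a prefix of $w$. Write $w=uw'$. The equation $q_0\cdot Ew'=0$ expresses $q_0\cdot w$ through shorter words, and we conclude by induction on length. ∎

We prove the proposition by induction on the rank. Fix a system of rank $d$ and, if $d>0$, assume the proposition for all systems of rank $d-1$. In the lemmas below, $w$ and the family $(x_i)_{i\in I}$ are arbitrary, and all constants depend only on the system.

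For a state $x$ and a finite set $B$ of atoms, put
$$X[x,B]=\{x'\in X\mid \operatorname{par}(x')=\operatorname{par}(x),\ \operatorname{reg}(x')\subseteq\operatorname{reg}(x)\cup B\}.$$
We write $X[x,B]\cdot E$ for the set of vectors $x'\cdot E$ with $x'\in X[x,B]$. There is a constant $\kappa$ such that
$$X[x,B]\cdot E\subseteq\operatorname{Lin}X[x,B\cup\operatorname{at}(E)],\qquad |X[x,B]|\le\kappa\,(|B|+d+1)^d.\tag{1}$$
The inclusion is immediate from Definition 5.1. For the bound, there are at most $(|B|+d+1)^d$ choices of $\operatorname{reg}(x')$. The sets $\operatorname{par}(x')\cup\operatorname{reg}(x')$ have bounded size, so by oligomorphicity each of them supports a bounded number of states.

### 5.2 Forgetting old atoms

**Lemma 5.3.** There is a constant $C_1$ as follows. For every real $N\ge2$ and every set $B$ of at most $N$ atoms, there is a monic $E$ of size at most $C_1\log^2N$ such that
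$$X[x_i,B]\cdot E\subseteq\operatorname{Lin}X[x_i,\operatorname{at}(E)]$$
for all but at most $|I|/N$ indices $i$.

*Proof.* If $d=0$, take the empty word. Assume $d>0$.

A *marked state* is a pair $(x,O)$ with $O\subseteq\operatorname{reg}(x)$. If $x\cdot a=\sum\mu_{x'}x'$, put
$$(x,O)\cdot a=\sum\mu_{x'}\,(x',\,O\cap\operatorname{reg}(x')).$$
Erasing the marks commutes with this action. Marks can only shrink. An unmarked register atom after a transition was either unmarked before it, or comes from the letter.

Define a system $X'$ whose states are the marked states with $O\ne\emptyset$. Its transitions keep only those terms above in which the mark is still $O$, and
$$\operatorname{par}(x,O)=\operatorname{par}(x)\cup O,\qquad\operatorname{reg}(x,O)=\operatorname{reg}(x)\setminus O.$$
This system has rank $d-1$. Since a mark never grows back, we have:

> $(*)$ If $E$ kills $(x,O)$ in $X'$, then every marked state in $(x,O)\cdot E$ has a mark strictly smaller than $O$.

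We choose monic polynomials $E_1,\dots,E_d$ in succession. To choose $E_k$, put $B_k=B\cup\operatorname{at}(E_1)\cup\dots\cup\operatorname{at}(E_{k-1})$. Form a family of states of $X'$ to which each $i\in I$ contributes all $(x,O)\in X'$ with $x\in X[x_i,B_k]$. By (1), each index contributes at most
$$M_k=2^d\kappa\,(|B_k|+d+1)^d$$
members. Apply the induction hypothesis with $j=\lceil\log(dNM_k)\rceil$ to obtain $E_k$. At most $|I|/(dN)$ members are not killed, and we discard the indices that contributed them.

By induction on $k\le d$, we have $|B_k|=O(N)$, so $j=O(\log N)$ and $E_k$ has size $O(\log^2N)$. Hence $E=E_1\cdots E_d$ has size $O(\log^2N)$. At most $|I|/N$ indices are discarded in total.

Take a remaining index $i$ and a state $x\in X[x_i,B]$, and start from the marked state $(x,\operatorname{reg}(x))$. Just before $E_k$ is applied, all underlying states lie in $X[x_i,B_k]$. By $(*)$, the factor $E_k$ therefore shrinks every non-empty mark. After $d$ factors all marks are empty, so all register atoms come from $\operatorname{at}(E)$. ∎

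Fix an integer $N_0\ge\max(4,h)$ such that
$$C_1\log^2N\le N/2\qquad\text{for all }N\ge N_0.\tag{2}$$

**Lemma 5.4.** Let $N\ge N_0$ and $|B|\le N$. There are a monic $E$ of size at most $C_1\log^3N$ and a set $B'$ of at most $N_0$ atoms such that $X[x_i,B]\cdot E\subseteq\operatorname{Lin}X[x_i,B']$ for at least half of the indices.

*Proof.* Apply Lemma 5.3 with the parameters $N,N/2,N/4,\dots$ for as long as they are at least $N_0$. Each application after the first takes as its set the atoms of the previous polynomial, which is allowed by (2). There are at most $\log N$ applications. The proportions of discarded indices form a geometric series with sum at most $2/N_0\le1/2$. Let $E$ be the product of the polynomials, and let $B'$ be the set of atoms of the last one. ∎

### 5.3 Killing states

The next lemma is the only place where shared pumping is used directly.

**Lemma 5.5.** There are constants $\ell_0$ and $0<\eta\le1$ as follows. For every set $B_0$ of at most $N_0$ atoms, there is a monic $E$ of size at most $\ell_0$ that kills all of $X[x_i,B_0]$ for at least $\eta|I|$ indices $i$.

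*Proof.* We may assume that $B_0$ is non-empty. Choose $e\ge N_0+d+\max_x|\operatorname{par}(x)|$. Let $y_i\in\mathbb A^e$ list the set $\operatorname{par}(x_i)\cup\operatorname{reg}(x_i)\cup B_0$, with repetitions if needed. Let $n$ be the number that Definition 4.1 gives for $e$, and let $D$ be an integer with $D\ge\kappa^2(N_0+d+1)^{2d}$. By Ramsey's theorem, choose $T\geq n$ so that every graph on $T$ vertices has an independent set of size $n$ or a clique of size $D+1$.

We shall discard indices a bounded number of times, each time keeping at least a fixed proportion.

*Step 1: staying small for a long time.* We construct monic polynomials $F_1,\dots,F_T$ and non-empty sets $B_1,\dots,B_T$ of at most $N_0$ atoms. Given $B_{s-1}$, let $a$ be the next letter of $w$. Apply Lemma 5.3, along the part of $w$ after $a$, to the set $B_{s-1}\cup\operatorname{at}(a)$ with $N=2N_0$. By (2), the resulting polynomial $E'$ has size at most $N_0$. Put $F_s=aE'$, choose $B_s\supseteq\operatorname{at}(E')$, and discard the exceptional indices.

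The products $G_s=F_1\cdots F_s$ are monic and have strictly increasing degrees. For the remaining indices,
$$X[x_i,B_0]\cdot G_s\subseteq\operatorname{Lin}X[x_i,B_s].\tag{3}$$
Let $b_s\in\mathbb A^e$ list $B_s$. Let $c\in\mathbb A^m$, where $m=T(h+N_0)$, list the atoms of $F_1,\dots,F_T$.

*Step 2: finding shortcuts.* Apply shared pumping to each $n$-element subsequence of $b_1,\dots,b_T$ in turn, always with this $c$ and with the indices that currently remain. We obtain a graph on $\{1,\dots,T\}$ with no independent set of size $n$. For each of its edges $s<t$ we have a tuple $c_{st}$ such that
$$(y_i,b_s,c)\equiv(y_i,b_t,c_{st})\tag{4}$$
for all remaining $i$. Let $J$ be a clique of size $D+1$.

Let $S$ consist of $B_0$ and the atoms of $c$ and of all the $c_{st}$. Its size is bounded. Discarding indices once more, we may assume that all remaining $x_i$ are in one orbit of the automorphisms that fix $S$ pointwise.

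*Step 3: a linear dependence.* Fix a remaining index $i$. For $s<t$ in $J$, let $\pi_{st}$ be an automorphism that witnesses (4). It fixes every state in $X[x_i,B_0]$, and it maps $X[x_i,B_s]$ bijectively onto $X[x_i,B_t]$. These bijections are compatible with composition, because the states in $X[x_i,B_s]$ are supported by the atoms of $y_i$ and $b_s$. We use them to identify the spaces $\operatorname{Lin}X[x_i,B_s]$ for $s\in J$.

By (3), the polynomials $G_s$ with $s\in J$ now give $D+1$ linear maps between the same two spaces. By (1), the space of all such maps has dimension at most $D$. So one of the maps is a linear combination of earlier ones. That is, for some $t\in J$ and scalars $\mu_s$,
$$x\cdot G_t=\sum_{s\in J,\ s<t}\mu_s\,\pi_{st}(x\cdot G_s)\qquad\text{for all }x\in X[x_i,B_0].$$
Since $\pi_{st}(x\cdot G_s)=x\cdot\pi_{st}(G_s)$, the polynomial
$$E=G_t-\sum_{s\in J,\ s<t}\mu_s\,\pi_{st}(G_s)$$
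kills $X[x_i,B_0]$. It is monic, because the subtracted terms use only words shorter than the leading word of $G_t$. Its degree is bounded and its atoms lie in $S$, so its size is bounded.

Finally, let $i'$ be any other remaining index. Some automorphism fixes $S$ pointwise and takes $x_i$ to $x_{i'}$. It fixes $E$ and maps $X[x_i,B_0]$ onto $X[x_{i'},B_0]$. So $E$ kills the latter set too. ∎

*Proof of Proposition 5.2.* We build the polynomial in rounds, starting from the empty word. Suppose that after $r$ rounds we have a monic $E$ of size at most $N_r$, where $N_r\ge N_0$. By (1), every $x_i\cdot E$ lies in $\operatorname{Lin}X[x_i,\operatorname{at}(E)]$.

Consider the indices with $x_i\cdot E\ne0$. Apply Lemma 5.4 to them with $B=\operatorname{at}(E)$, and then apply Lemma 5.5 with $B_0=B'$ to those for which Lemma 5.4 succeeds. Multiply $E$ on the right by the two resulting polynomials. This kills a proportion at least $\eta/2$ of the members that were still alive, and those killed earlier stay killed. The new size is at most
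$$N_{r+1}=N_r+C_1\log^3N_r+\ell_0.$$

The increment is $O(\sqrt{N_r})$, so $\sqrt{N_{r+1}}\le\sqrt{N_r}+O(1)$, and hence $N_r=O(r^2)$ for $r\ge1$. After $r=\lceil2j/\eta\rceil$ rounds the size is $O(j^2)$, and the surviving proportion is at most $(1-\eta/2)^r\le2^{-j}$. ∎

This completes the proof of Theorem 4.3.

## 6 Beyond the ascending chain property

We now compare Definition 3.1 with two other models.

A *weighted register tree automaton* reads finite trees of bounded branching whose nodes are labelled by letters. For nodes with $k$ children it has an equivariant map $X^k\times\Sigma\to\operatorname{Lin}X$ that introduces no new atoms. These maps are extended multilinearly and evaluated from the bottom up, and an output map is applied at the root.

An *orbit-finite weighted automaton* [13, Sec. 6.2] reads words. Its state space is any vector space with a linear action of the automorphisms and an orbit-finite spanning set. Letters act by linear maps, equivariantly.

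Under the ascending chain property, the span of the reachable vectors stabilises after finitely many steps in all three models. Without it, the models behave differently.

**Theorem 6.1.** There is a finitely bounded homogeneous structure $\mathbb T$ that fails the ascending chain property over every field, and such that over every computable field:

1. equivalence of weighted register automata is decidable;
2. zeroness of weighted register tree automata is undecidable;
3. zeroness of orbit-finite weighted automata is undecidable, even when the state spaces are finite direct sums of copies of two fixed spaces.

### 6.1 The structure

The two orders below, and their use on a pair of trees, come from [4]. We additionally make the points and the individual bits part of the structure.

For a linear order $L$, call the elements of $L^2$ *levels*. The *red order* on levels is lexicographic. The *blue order* is lexicographic with the second coordinate reversed.

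A *forest* consists of a finite linear order $L$ of *points* and finite sets of *red* and *blue leaves*. Each leaf $x$ has a bit $x(\lambda)\in\{0,1\}$ at every level $\lambda$. Distinct leaves of the same colour must differ at some level. The least such level, in the order of their colour, is their *split* $\delta(x,x')$. Embeddings preserve sorts, order, bits and splits.

Let forests $A_1,A_2$ intersect in a common subforest $A$. Let $L$ be any linear order on the union of their points that extends both orders. A *completion* extends the bits of all leaves to $L^2$, in such a way that two leaves of the same colour from the same $A_j$ agree at all levels below their split. After identifying leaves that have the same colour and the same bits, a completion is an amalgam of $A_1$ and $A_2$.

**Lemma 6.2.** The completions form a non-empty affine space over the two-element field.

*Proof.* Each constraint prescribes a bit or equates two bits, so it is enough to find one completion. Set the missing bits of the leaves of $A$ to $0$. Two leaves of $A$ then still agree below their split.

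Now let $x$ be a leaf in $A_j\setminus A$ whose bit at $\lambda$ is missing. If some leaf $a\in A$ has $\delta(x,a)>\lambda$, copy the bit $a(\lambda)$. Otherwise use $0$. This is well defined and satisfies the constraints, because "being equal or splitting above $\lambda$" is an equivalence relation on the leaves of $A_j$ of one colour. ∎

Let $\mathbb T$ be the Fraïssé limit of the class of forests. To make it relational, call a *term* either a variable for a point or a coordinate of $\delta(v,v')$. Take relations for the three sorts and for the statements $t\le t'$ and $x(t,t')=1$, where $t,t'$ are terms.

The forest generated by a finite set consists of that set and the values of terms on it. So the relations determine this forest, and $\mathbb T$ is finitely homogeneous. It is also finitely bounded. Apart from typing conditions, the axioms say that:

- $\le$ is a total preorder on the defined terms, in which distinct points are inequivalent;
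- bits respect the induced equivalence, and splits are symmetric up to it;
- two leaves differ at their split and agree below it.

The structure is not NIP, since bits can be prescribed freely. Part (1) of Theorem 6.1 follows instead from Corollary 4.4 and the next lemma. Its proof is a randomised form of sample compression [8].

**Lemma 6.3.** $\mathbb T$ has the fractional Helly property.

*Proof.* Fix an equivariant $R\subseteq\mathbb T^m\times\mathbb T^e$ and a family $(z_i)_{i\in I}$. Write $\langle K\rangle$ for the forest generated by the $z_i$ with $i\in K$, and $\langle K,c\rangle$ for the forest that they generate together with $c$.

*Dropping an index.* Suppose $c$ solves $K$. Select the following elements of $\langle K\rangle$, whenever they exist:

- for each leaf $x$ in $c$, a closest leaf $\hat x$ of its colour. This is $x$ itself if $x\in\langle K\rangle$, and otherwise a leaf that maximises $\delta(x,\hat x)$;
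- for each point $p$ in the forest generated by $c$ and the leaves $\hat x$, the largest point of $\langle K\rangle$ that is at most $p$.

The number of selected elements is bounded in terms of $m$, and each is generated by at most two of the $z_i$. So we can fix $k$, depending only on $m$, such that whenever $|K|=k$, some $i\in K$ can be dropped with all selected elements still in $A=\langle K'\rangle$, where $K'=K\setminus\{i\}$. Put $A_1=\langle K',c\rangle$.

Let $x\notin\langle K\rangle$ be a leaf in $c$, and let $y\ne\hat x$ be a leaf of $\langle K\rangle$ of the same colour. Then $\delta(x,\hat x)\ne\delta(\hat x,y)$, since otherwise $y$ would be closer to $x$. Therefore
$$\delta(x,y)=\min\big(\delta(x,\hat x),\,\delta(\hat x,y)\big),\tag{5}$$
and this holds in every amalgam of $A_1$ and $\langle K\rangle$ over $A$. From (5) and the selection we see that:

> $(**)$ The forests $A_1$ and $\langle K\rangle$ have union $\langle K,c\rangle$ and intersection $A$. In each gap determined by the points of $A$, the points of $A_1$ precede those of $\langle K\rangle$.

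*Guessing a solution.* Suppose we know only $K'$ and the orbit $\theta$ of $((z_j)_{j\in K'},c)$. These determine $A_1$ as an abstract extension of $A$, which we take to be disjoint from $A_2=\langle I\rangle$ outside $A$. Merge the two orders by putting the points of $A_1$ first in each gap of $A$. Choose a completion uniformly at random, embed the amalgam in $\mathbb T$ over $A_2$, and let $c'$ be the image of $c$.

By $(**)$, the merged order extends that of $\langle K,c\rangle$. Apply Lemma 6.2 to a copy of $\langle K,c\rangle$ and to $A_2$, over $\langle K\rangle$, with this order. It shows that some completion of $A_1$ and $A_2$ has all the bits of $\langle K,c\rangle$.

The number of those bits is at most a constant $M$. Since completions form an affine space, the random one has all these bits with probability at least $2^{-M}$. In that event it also has the right splits, by (5). Then $c'$ and $c$ are in the same orbit over $\langle K\rangle$, and so $R(c',z_i)$ holds.

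*Counting.* Let $\Theta$ be the number of possible orbits $\theta$, and suppose that at least $\alpha\binom{|I|}k$ sets $K$ are solvable. Each gives a different triple $(K',\theta,i)$. So one pair $(K',\theta)$ occurs with at least
$$\frac{\alpha\binom{|I|}{k}}{\Theta\binom{|I|}{k-1}}\ \ge\ \frac{\alpha|I|}{k^2\Theta}$$
indices $i$. By linearity of expectation, some outcome $c'$ for this pair satisfies $R(c',z_i)$ for at least $2^{-M}\alpha|I|/(k^2\Theta)$ indices. ∎

### 6.2 Chains and blocks

A *chain from $p$ to $o$* is a sequence of points $\mathbf s=(s_0>\dots>s_n)$ with $s_0=p$ and $s_n=o$, where $n\ge0$. Its *steps* are the levels $(s_{i-1},s_i)$. For a leaf $x$, let $f_{\mathbf s}(x)\in\mathsf F$ be the product of the bits of $x$ at the steps of $\mathbf s$. We extend $f_{\mathbf s}$ linearly.

An *$\mathbf s$-block* is a signed sum of $2^n$ leaves of one colour, such that every pattern of bits on the steps occurs exactly once and all splits between the leaves are steps. A leaf has sign $-1$ exactly when its pattern contains an odd number of zeros. The leaf whose pattern consists of ones is the *anchor*. Blocks exist: take a forest on the points of $\mathbf s$ with zeros at all levels other than the steps.

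The next lemma is the Separation Lemma of [4, Lem. 3.5], with signs in place of parity. The proof is the same.

**Lemma 6.4.** Let $\mathbf s,\mathbf t$ be chains from $p$ to $o$, and let $r,b$ be a red and a blue $\mathbf s$-block. If $\mathbf t=\mathbf s$, then $f_{\mathbf t}(r)=f_{\mathbf t}(b)=1$. Otherwise $f_{\mathbf t}(r)f_{\mathbf t}(b)=0$.

*Proof.* If $\mathbf t=\mathbf s$, only the anchors contribute. Otherwise let $i$ be least with $s_i\ne t_i$, and put $\lambda=(s_{i-1},s_i)$. In one of the two orders, $(s_{i-1},t_i)$ is below $\lambda$. All later steps of $\mathbf t$ are below $\lambda$ in both orders.

In the block of that colour, pair up the leaves whose patterns differ only at $\lambda$. Paired leaves split at $\lambda$, so they agree below $\lambda$. They also agree at the first $i-1$ steps of $\mathbf t$, which are steps of $\mathbf s$. They have opposite signs, so they cancel under $f_{\mathbf t}$. ∎

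The failure of the ascending chain property is immediate. Let $V_n\subseteq\operatorname{Lin}\mathbb T^4$ be spanned by the vectors $(p,o)\otimes r\otimes b$, where $r,b$ are a red and a blue block for one chain from $p$ to $o$ with at most $n$ steps. This space is equivariant. Take a chain $\mathbf t$ from $p$ to $o$ with $n+1$ steps. Consider the functional that sends $(p,o,x,y)$, for red $x$ and blue $y$, to $f_{\mathbf t}(x)f_{\mathbf t}(y)$, and all other tuples to $0$. It vanishes on $V_n$ but not on $V_{n+1}$.

### 6.3 Trees: proof of Theorem 6.1(2)

For a chain $\mathbf s$ from $p$ to $o$, an *$\mathbf s$-packet* is a vector
$$(p,o,\bar z)\otimes r\otimes b\otimes r'\otimes b',$$
where $r,r'$ are red $\mathbf s$-blocks, $b,b'$ are blue $\mathbf s$-blocks, and $\bar z$ lists the four anchors. We first describe an automaton whose non-zero reachable vectors, in one designated control state, are exactly the packets. Transitions that are not mentioned have weight zero.

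The automaton can apply $f_{\mathbf t}$ to any of its registers while reading $\mathbf t$ along a path of unary nodes. It remembers the last point $q$. On reading $q'<q$, it multiplies by the bit of that register at $(q,q')$.

*Building packets.* A node without children reads a point and four leaves, and produces a packet for a chain with no steps.

A node with four children expects four packets, with blocks $r_j,b_j,r'_j,b'_j$ for $j=1,\dots,4$. It reads a point $o'$ and checks that:

- all four packets have the same $(p,o)$, and $o'<o$;
- in each of the pairs $(r_1,r_2)$, $(b_1,b_2)$, $(r_3,r_4)$, $(b_3,b_4)$, the anchors split at $(o,o')$, with bits $0$ and $1$ in this order.

From each of these four pairs of registers it chooses one to keep, with weight $-1$ for the first and $+1$ for the second. It then reads a chain $\mathbf t$ from $p$ to $o$ and applies $f_{\mathbf t}$ to the other twelve block registers. On a closing letter it drops them and returns to the designated state. Write $[u,v]=f_{\mathbf t}(u)\,v-f_{\mathbf t}(v)\,u$. The result is
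$$\prod_{j=1}^4f_{\mathbf t}(r'_j)f_{\mathbf t}(b'_j)\ \cdot\ (p,o',\bar z')\otimes[r_1,r_2]\otimes[b_1,b_2]\otimes[r_3,r_4]\otimes[b_3,b_4],$$
where $\bar z'$ lists the anchors of $r_2,b_2,r_4,b_4$.

By Lemma 6.4, this is zero unless all four arguments are $\mathbf t$-packets. In that case the product is $1$, and each bracket $[u,v]$ equals $v-u$. All steps of $\mathbf t$ are above $(o,o')$, so every leaf of $u$ splits from every leaf of $v$ at $(o,o')$. Hence $v-u$ is a block for the extended chain $\mathbf to'$, and the result is a $\mathbf to'$-packet.

Conversely, every $\mathbf to'$-packet arises in this way. Divide each of its blocks according to the bit at $(o,o')$, and take $r'_j=r_j$ and $b'_j=b_j$.

*Using packets.* Take an instance of Post's correspondence problem [11], given by homomorphisms $\varphi,\psi:\Gamma^*\to\{0,1\}^*$. Above a packet, the automaton reads a red leaf $z$. It then reads a non-empty word $\gamma\in\Gamma^*$, interleaved with two chains $\mathbf t,\mathbf t'$ that start at $p$.

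After each letter $g$ of $\gamma$, it expects $|\varphi(g)|$ steps of $\mathbf t$ on which the bits of $z$ spell $\varphi(g)$, and then $|\psi(g)|$ steps of $\mathbf t'$ on which they spell $\psi(g)$. At the end both chains must have reached $o$. Along the way it computes the value
$$f_{\mathbf t}(r)f_{\mathbf t}(b)\,f_{\mathbf t'}(r')f_{\mathbf t'}(b').$$

If this value is non-zero on an $\mathbf s$-packet, then $\mathbf t=\mathbf s=\mathbf t'$ by Lemma 6.4, and so $\varphi(\gamma)=\psi(\gamma)$. Conversely, given a solution $\gamma$, take a chain $\mathbf s$ with $|\varphi(\gamma)|$ steps and a leaf $z$ that spells $\varphi(\gamma)$ on them. This gives a tree of value $1$. So the automaton is non-zero exactly when the instance has a solution. ∎

### 6.4 Abstract state spaces: proof of Theorem 6.1(3)

For points $p,o$, a red leaf $x$ and a blue leaf $y$, define a function $g_{p,o,x,y}$ on the set of all chains. It sends a chain $\mathbf s$ from $p$ to $o$ to $f_{\mathbf s}(x)f_{\mathbf s}(y)$, and every other chain to $0$. These functions form an orbit-finite set. Let $U$ be their span.

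For $p'>p$, define two linear operators on functions of chains:

- $\operatorname{push}_{p',p}g$ sends $p'\mathbf s$ to $g(\mathbf s)$ if $\mathbf s$ starts with $p$, and all other chains to $0$;
- $\operatorname{pop}_{p',p}g$ sends $\mathbf s$ to $g(p'\mathbf s)$ if $\mathbf s$ starts with $p$, and all other chains to $0$.

Both preserve $U$. Indeed, put $\lambda=(p',p)$. Choose red leaves $x_0,x_1$, one of which is $x$, that split at $\lambda$ and have $x_i(\lambda)=i$. Choose $y_0,y_1$ likewise. Then
$$\operatorname{pop}_{p',p}g_{p',o,x,y}=x(\lambda)y(\lambda)\,g_{p,o,x,y},\qquad
\operatorname{push}_{p',p}g_{p,o,x,y}=\sum_{i,j\in\{0,1\}}(-1)^{i+j}g_{p',o,x_i,y_j},$$
and generators with other starting points go to zero.

To check the second formula, evaluate its right side on a chain from $p'$ to $o$. If the first step is $\lambda$, only the term $i=j=1$ contributes, and it gives the required value. Otherwise all steps are below $\lambda$ in one of the two orders, and the terms cancel.

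On indicator functions $1_{\mathbf s}$, these operators perform the stack operations, and give zero if the letter does not fit the stack. The indicator $1_{(p)}=g_{p,p,x,y}$ lies in $U$, and the map $g\mapsto g((p))\,1_{(p)}$ tests for a chain with no steps. So $U$ implements a counter, whose value is the number of steps.

Given a two-counter machine, take one copy of $U\otimes U$ for each control state. Add two copies of $\mathsf F$ for the initial vector and the output. The first letter is a point $p$, which leads to $1_{(p)}\otimes1_{(p)}$ in the initial control state. Later letters name an instruction together with its points. In the halting state, a last letter $p$ sends $g\otimes g'$ to the output $g((p))\,g'((p))$.

The formulas above give these transitions explicitly on the spanning set. Some word has non-zero value exactly when the machine halts with both counters zero, which is undecidable [10]. ∎

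## 7 Conclusion

Theorem 4.3 obtains the original application of the finite length property for large classes of atoms, without bounding arbitrary chains. Theorem 6.1 shows that it reaches atoms where such a bound is false, and that both words and registers matter there.

The following questions are left open:

- Does the conclusion of Theorem 4.3 hold over every finitely homogeneous structure? For such a structure, Ramsey's theorem gives a shortcut that serves an unbounded number of runs, but our proof needs a fixed proportion of them.
- What is the complexity of equivalence over the structures in Corollary 4.4?
- Is equivalence of weighted register tree automata decidable over every effective finitely homogeneous NIP structure? Our reduction reads individual bits, and this is what makes $\mathbb T$ fail to be NIP. The survey [7] is a source of further test cases.
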